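\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pp}{\mathfrak{p}}

\title[Fano type and generators of Cox rings]{Characterization of varieties of Fano type via generators of Cox rings modulo $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a projective variety is a Mori dream space as soon as the Cox rings of its reductions have boundedly many generators. Over $\overline{\QQ}$, this number may even grow slowly with $p$. It follows that a variety is of Fano type exactly when it has a dense set of globally $F$-regular reductions whose Cox rings have bounded multiplicity. The question of Schwede and Smith, which asks for the same conclusion without the bound, is not settled here.
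\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Cox rings turn questions on the birational geometry of a variety into questions on a single graded ring \cite{HK}.

Let $X$ be a normal projective variety of dimension $n\ge 2$ over an algebraically closed field $k$ of characteristic zero, with $\Cl(X)$ finitely generated. Fix a group $\Gamma$ of Weil divisors with $\Gamma_\QQ\simeq \Cl(X)_\QQ$, and put
\[
R=\bigoplus_{D\in\Gamma}H^0(X,\OO_X(D)),\qquad N=n+\operatorname{rank}\Gamma .
\]
We call $X$ a \emph{Mori dream space} if the Cox ring $R$ is finitely generated; $\QQ$-factoriality is not required. For a reduction $X_s$ of $X$, let $R_s$ be the ring built in the same way from $X_s$ and the reduction of $\Gamma$. It can be larger than the reduction of $R$. Write $\nu(R_s)\le\infty$ for its minimal number of homogeneous generators.

Schwede and Smith \cite{SS} showed that a variety of Fano type has globally $F$-regular reductions, and asked about the converse. Gongyo, Okawa, Sannai and Takagi \cite{GOST} proved the converse for Mori dream spaces. So what is missing is finite generation in characteristic zero. This paper derives it from the singularities of the rings $R_s$.

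\begin{thm}[=Theorem \ref{fano}]\label{introfano}
The variety $X$ is of Fano type if and only if, for a dense set of closed points $s$, the reduction $X_s$ is globally $F$-regular and $R_s$ is finitely generated, with multiplicity at the vertex bounded independently of $s$.

If $k=\overline{\QQ}$, it suffices that $X_\pp$ be globally $F$-regular and that $\nu(R_\pp)=o(\log\log\log q_\pp)$ along an infinite set of primes $\pp$, where $q_\pp$ is the norm of $\pp$.
\end{thm}

Theorem \ref{introfano} falls short of the Schwede--Smith question: we do not know how to bound $\nu(R_s)$ using global $F$-regularity alone. Their question has a positive answer for surfaces \cite{Ok,GT} and for threefolds with nef anticanonical divisor \cite{CKT}. The closest result in arbitrary dimension is due to Ajit and Apsley \cite{AA}, who characterize Fano type by a uniform lower bound on the $F$-signatures of the reductions of a cone over $X$. Our argument does not use the $F$-signature, so it also applies to globally $F$-split reductions. It rests on the following statement, in which Frobenius plays no role.

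\begin{thm}\label{mds}
Fix a model of $(X,\Gamma)$ over $A$ as in Section \ref{models}.
\begin{enumerate}
\item If $X$ is a Mori dream space, then $R_s$ is the reduction of $R$ for all $s$ in a dense open subset of $\Spec A$.
\item If $X$ is not a Mori dream space, then for every $b$ we have $\nu(R_s)>b$ on a dense open subset of $\Spec A$.
\item If $k=\overline{\QQ}$ and $X$ is not a Mori dream space, there is a constant $C$ with
\[
\nu(R_\pp)\ge \frac{\log\log\log q_\pp}{\log N}-C
\]
for all but finitely many $\pp$. Moreover, for each $\varepsilon>0$ there is $C_\varepsilon$ such that all but $O(x^\varepsilon)$ primes with $q_\pp\le x$ satisfy
\[
\nu(R_\pp)\ge \frac{\log\log x}{\log N}-C_\varepsilon .
\]
\end{enumerate}
\end{thm}

Parts (1) and (2) also hold for families in characteristic zero. Choi, Li and Zhou \cite[Question 3.2]{CLZ} asked whether a dense set of Mori dream fibers makes a family generically Mori dream. Lee and Nagaoka \cite{LN} gave a counterexample. By Theorem \ref{mds}, the geometric generic fiber is a Mori dream space precisely when the number of generators is bounded on some dense set of fibers.

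Parts (1) and (2) are semicontinuity arguments. Part (3) needs two estimates. First, the primes at which some linear system of degree at most $d$ jumps have product at most $\exp(d^{O(1)})$. Second, the generators of a non-Noetherian Cox ring cannot be too sparse. Grade $R$ by the degree of divisors with respect to a very ample divisor.

\begin{thm}\label{gap}
If $R$ is not finitely generated, there is a constant $C$ such that, for every large $d$, the ring $R$ has a minimal generator of degree in $(d,Cd^N]$.
\end{thm}

To prove Theorem \ref{gap}, we compare the characteristic torsor $U$ of $X$ with the spectrum of the subring generated in degrees at most $d$. If $R$ is not finitely generated, this spectrum contains a divisor disjoint from $U$. We then produce a function on $U$ with a pole along that divisor. This way of enlarging a subring is classical: it underlies Nagata's ideal transforms \cite{Na} and van den Essen's algorithm for invariants \cite{vdE}. What we add is a degree bound whose exponent does not depend on the number of generators already found.

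The same method extends \cite[Theorem 1.5]{GOST} on varieties of Calabi--Yau type.

\begin{thm}[=Theorem \ref{cy}]
If $X_s$ is globally $F$-split and $\nu(R_s)$ is bounded for a dense set of closed points $s$, then $X$ is a Mori dream space of Calabi--Yau type.
\end{thm}

A local version for singularities of klt type is given in Section \ref{local}. For the terminology of the minimal model program see \cite{KM}, and for that of $F$-singularities see \cite{GOST}.

\section{Preliminaries and lemmas}

\subsection{Models and degrees}\label{models}
Let $A\subset k$ be a subring that is finitely generated over $\ZZ$, or over a subfield of $k$ in the case of families. Suppose that $X$ and the prime components of $\Gamma$ have flat models over $A$. We enlarge $A$ finitely many times. In particular, the fibers $X_s$ are geometrically normal and geometrically integral, and the chosen prime divisors stay distinct and geometrically integral. For $s\in\Spec A$ put
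\[
R_s=\bigoplus_{D\in\Gamma}H^0(X_s,\OO_{X_s}(D_s)).
\]
When $k=\overline{\QQ}$, we take $A=\OO_K[1/m]$ for a number field $K$.

Fix a very ample $H\in\Gamma$ and put $\deg D=D\cdot H^{n-1}$. Fix a basis of $\Gamma$, and let $\|\cdot\|$ be the corresponding $\ell^1$-norm.

\begin{lem}\label{cone}
After enlarging $A$, there is $c>0$ such that $\|D\|\le c\deg D$ whenever $H^0(X,D)\ne0$, or $H^0(X_s,D_s)\neq0$ for some $s$.
\end{lem}

\begin{proof}
Take a resolution $\pi:W\to X$ with an effective exceptional $\QQ$-divisor $F$ such that $L=\pi^*H-F$ is ample. Since $\Pic(W)$ is finitely generated, $\Pic(W)_\QQ=N^1(W)_\QQ$. Choose ample $\QQ$-divisors $L_i$ spanning this space, with every $L-L_i$ ample. By the Hodge index theorem,
\[
M\longmapsto \sum_i|M\cdot L_i\cdot L^{n-2}|
\]
is a norm on $N^1(W)_{\mathbb R}$. Spread out these data, together with the exceptional prime divisors $E_j$.

Let $G\sim D_s$ be effective, with strict transform $\widetilde G$ on $W_s$. Then $\widetilde G\sim M_s$, where $M=\pi_*^{-1}D+\sum c_jE_j$ for some integers $c_j$. The divisors $\widetilde G$ and $F_s$ have no common component, and $L$ and $\pi^*H$ are nef. Replacing the factors $L$ by $\pi^*H$ one at a time gives
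\[
0\le \widetilde G\cdot L_i\cdot L^{n-2}\le\widetilde G\cdot L^{n-1}\le\widetilde G\cdot(\pi^*H)^{n-1}=\deg D .
\]
Intersection numbers are constant in the family. Hence the norm of $M$ is at most a constant times $\deg D$, and the same follows for $D=\pi_*M$. The argument applies equally on $X$.
\end{proof}

Thus $\deg$ makes $R$ and each $R_s$ into a positively graded algebra over the ground field, with finite-dimensional pieces. Let $R_{\le m}$ be the part of degree at most $m$. There is an effective Cartier divisor $H_0$ with $D\le\|D\|H_0$ for all $D\in\Gamma$, so $h^0(X,D)=O((1+\|D\|)^n)$. With Lemma \ref{cone} this gives a constant $C_0$ such that
\begin{equation}\label{hilb}
h(m):=\dim R_{\le m}\le C_0m^N\qquad(m\ge1).
\end{equation}
Let $\nu_d(R)$ be the dimension of the part of $R_+/R_+^2$ of degree at most $d$. This is the number of minimal generators of degree at most $d$.

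\subsection{Comparison with the reductions}

\begin{defi}
A point $s\in\Spec A$ is \emph{$d$-good} if $h^0(X_s,D_s)=h^0(X,D)$ for every $D\in\Gamma$ with $\|D\|\le cd$.
\end{defi}

Only finitely many $D$ are involved. Over a dense open subset of $\Spec A$, the corresponding divisorial sheaves are flat, have reflexive fibers, and satisfy cohomology and base change. So the $d$-good points contain a dense open subset.

\begin{lem}\label{compare}
If $s$ is $d$-good, then $\nu(R_s)\ge\nu_d(R)$.
\end{lem}

\begin{proof}
This is clear at the generic point. Otherwise choose a discrete valuation ring $V\subset\operatorname{Frac}A$ dominating the local ring of $s$, with residue field $\kappa$. The scheme $X_V$ is normal, and
\[
M_D=H^0(X_V,\OO_{X_V}(D_V))
\]
is a free $V$-module of rank $h^0(X,D)$.

We may compute $M_D$ on the relative smooth locus, where $D_V$ is Cartier. Restriction to the special fiber then gives an injection
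\[
M_D\otimes_V\kappa\longrightarrow H^0(X_s,D_s)\otimes\kappa .
\]
These maps respect multiplication, and they are bijective for $\|D\|\le cd$.

For $D$ with $0<\deg D\le d$ and $\|D\|\le cd$, let $Q_D$ be the cokernel of
\[
\bigoplus M_{D'}\otimes M_{D''}\longrightarrow M_D .
\]
Here the sum runs over $D=D'+D''$ with $D',D''$ of positive degree and of norm at most $cd$. By Lemma \ref{cone}, this includes every decomposition contributing to $R_+^2$ or to $(R_s)_+^2$. So the rank of $Q_D$ counts the minimal generators of $R$ in degree $D$, and $\dim Q_D\otimes\kappa$ counts those of $R_s$. The second number is at least the first. Now sum over $D$.
\end{proof}

\begin{lem}\label{badprimes}
Let $k=\overline{\QQ}$. After enlarging $A$, there are constants $B,C>0$ such that for all $d\geq1$,
\[
\sum_{\pp\text{ not $d$-good}}\log q_\pp\le Cd^B .
\]
\end{lem}

\begin{proof}
Embed $X$ in $\mathbb P^M$ as a projectively normal variety, with the coordinate $x_0$ vanishing on all components of $\Gamma$. Write $\ddiv x_0=\sum_{i=1}^l m_iE_i$. For each $i$, choose a form $T_i$ of degree $u_i$ that vanishes to order one along $E_i$. Choose also a form $T_i'$ of degree $u_i'\ge u_i$ with
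\[
\ddiv T_i'\ge\ddiv T_i-E_i,\qquad \ord_{E_i}T_i'=0 .
\]
We may assume that all this holds on every fiber. We may also assume that the homogeneous coordinate ring
\[
P=A[x_0,\dots,x_M]/(Q_1,\dots,Q_t)
\]
is flat over $A$ with normal fibers, and that $T_i,T_i',Q_v$ have coefficients in $\OO_K$.

Write $D=\sum a_iE_i$, and set $j=\max(1,|a_1|,\dots,|a_l|)$ and $c_i=jm_i-a_i\ge0$. On any fiber, the sections of $D$ are the functions $F/x_0^j$, where $F$ is a form of degree $j$ with $\ord_{E_i}F\ge c_i$ for all $i$. By normality, the $i$-th condition is equivalent to $T_i^{c_i}$ dividing $F\,T_i'^{\,c_i}$. Hence $H^0(X_\pp,D_\pp)$ is isomorphic to the kernel modulo $\pp$ of the map
\[
P_j\oplus\bigoplus_iP_{j+c_i(u_i'-u_i)}\longrightarrow\bigoplus_iP_{j+c_iu_i'},
\qquad
(F,(G_i))\longmapsto\bigl(F\,T_i'^{\,c_i}-G_iT_i^{c_i}\bigr)_i .
\]
Source and target are locally free over $A$. So the dimension of the kernel jumps only where that of the cokernel does.

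In monomial bases, the cokernel is presented by a matrix with $O(j^M)$ rows. Up to sign, its entries are coefficients of $T_i^{c_i}$, $T_i'^{\,c_i}$ and $Q_v$. They are algebraic integers, all of whose conjugates have absolute value at most $e^{O(j)}$.

Take a nonzero minor of maximal size. By Hadamard's inequality, its norm has logarithm $O(j^{M+1})$. The dimension of the cokernel can jump only at primes dividing this minor. Finally, there are $O(d^{\operatorname{rank}\Gamma})$ divisors with $\|D\|\le cd$, and $j=O(d)$ for each of them. So $B=M+1+\operatorname{rank}\Gamma$ works.
\end{proof}

\subsection{The characteristic torsor}
Let $X^\circ$ be the smooth locus of $X$, and put
\[
U=\Spec_{X^\circ}\bigoplus_{D\in\Gamma}\OO_{X^\circ}(D).
\]
This is a smooth variety of dimension $N$ with $\OO(U)=R$.

\begin{lem}\label{torsor}
There are $d_0$ and homogeneous elements $f_1,\dots,f_t\in R_+$ with the following properties. For every finitely generated graded subalgebra $S\subset R$ containing $R_{\le d_0}$, the map $U\to\Spec S$ is an open immersion with complement $V(f_1,\dots,f_t)$. If this complement has codimension at least two, then $R$ is finitely generated.
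\end{lem}

\begin{proof}
Choose nonzero sections $f_i$ of a positive multiple of $H$ whose common zero set is $X\setminus X^\circ$. The affine sets $X_{f_i}$ cover $X^\circ$. Therefore the sets $U_{f_i}=\Spec R[1/f_i]$ form an affine cover of $U$, and each $R[1/f_i]$ is finitely generated.

Take $d_0$ so large that $R_{\le d_0}$ contains the $f_i$ and the numerators of generators of these rings. Then $S[1/f_i]=R[1/f_i]$ for each $i$, which proves the first claim. If the complement has codimension at least two, $\OO(U)$ is the normalization of $S$. This is finite over $S$.
\end{proof}

\section{Proofs of Theorems \ref{mds} and \ref{gap}}

\subsection{Degrees of generators}

\begin{prop}\label{newelement}
There is a constant $C$ with the following property. Let $d\ge d_0$, and let $S\subset R$ be the subalgebra generated by $R_{\le d}$. If $\Spec S\setminus U$ has a component of codimension one, then $R\setminus S$ contains a homogeneous element of degree at most $Cd^N$.
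\end{prop}

\begin{proof}
Put $f=f_1$ and $a=\deg f$. Let $b$ be the largest multiplicity in $\ddiv_Uf$. These data do not depend on $d$.

Let $E\subset\Spec S$ be the closure of $\{f=0\}\subset U$, with its reduced structure. It is nonempty, has pure dimension $N-1$, and is stable under the action of $\mathbb G_m$ given by the grading. Let $Z$ be a component of $\Spec S\setminus U$ of codimension one. Every component of $E$ meets $U$, so $Z\not\subset E$. Choose a closed point $z\in Z\setminus E$. By Lemma \ref{torsor}, $f(z)=0$.

Embed $\Spec S$ in an affine space $\mathbb A^e$ by homogeneous generators of degree at most $d$. Let $\delta$ be the ordinary degree of $E$ in $\mathbb A^e$. We bound $\delta$ independently of $e$.

Put $C_1=(C_0+1)Na$. There are infinitely many $m$ with
\begin{equation}\label{diff}
h(m)-h(m-a)\le C_1m^{N-1}.
\end{equation}
Indeed, otherwise summation gives $\liminf h(m)/m^N\ge C_1/(Na)>C_0$, contradicting \eqref{hilb}.

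Take such an $m$ and put $j=\lfloor m/d\rfloor$. A polynomial of degree at most $j$ on $\mathbb A^e$ restricts to an element of $R_{\le m}$. Elements of $fR$ vanish on the dense subset $E\cap U$ of $E$. So the restrictions to $E$ of these polynomials form a subquotient of $R_{\le m}/fR_{\le m-a}$. Their space has dimension
\[
\frac{\delta\,j^{N-1}}{(N-1)!}+O(j^{N-2}).
\]
Letting $m\to\infty$ in \eqref{diff}, with $d$ fixed, we obtain
\[
\delta\le (N-1)!\,C_1d^{N-1}.
\]

Since $z\notin E$, some polynomial of degree at most $\delta$ vanishes on $E$ but not at $z$. To find one, project the closure of $E$ from a general linear center onto a hypersurface in $\mathbb P^N$ that misses the image of $z$. This polynomial defines an element of $S\cap R_{\le\delta d}$. Since $E$ is $\mathbb G_m$-stable, all its homogeneous components vanish on $E$. One of them, say $g$, satisfies $g(z)\ne0$.

The function $g^b/f$ has no poles on the smooth variety $U$, so it belongs to $R$. It does not belong to $S$, because $f(z)=0$ and $g(z)\neq0$. Its degree is at most $b\delta d\le b\,(N-1)!\,C_1d^N$.
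\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $d\ge d_0$, and let $S$ be generated by $R_{\le d}$. As $R$ is not finitely generated, Lemma \ref{torsor} shows that $\Spec S\setminus U$ has a component of codimension one. By Proposition \ref{newelement}, $R\setminus S$ contains a homogeneous element of degree at most $Cd^N$. Such an element of least degree is a minimal generator, and its degree exceeds $d$.
\end{proof}

\begin{cor}\label{count}
If $R$ is not finitely generated, there is $C'$ such that for all $d\ge3$,
\[
\nu_d(R)\ge \frac{\log\log d}{\log N}-C' .
\]
\end{cor}

\begin{proof}
We may assume $C\ge2$. Put $d_{i+1}=\lceil C\rceil d_i^N$. Each interval $(d_i,d_{i+1}]$ contains the degree of a minimal generator, so $\nu_{d_i}(R)\ge i$. Moreover $\log d_i=O(N^i)$.
\end{proof}

\subsection{Number of generators}

\begin{proof}[Proof of Theorem \ref{mds}]
(1) Suppose that $R$ is generated in degrees at most $d$, with $d\ge d_0$. Proposition \ref{newelement}, applied to $S=R$, shows that $U\subset\Spec R$ has complement of codimension at least two.

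Spread out this equivariant open immersion to $U_A\subset\Spec R_A$. Over a dense open subset of the base, $R_A\otimes k(s)$ is a normal domain, $U_s$ is the torsor over the smooth locus of $X_s$, and the complement of $U_s$ has codimension at least two. Therefore
\[
R_A\otimes k(s)=\OO(U_s)=R_s .
\]

(2) Choose $d$ with $\nu_d(R)>b$. The $d$-good points contain a dense open subset, and Lemma \ref{compare} applies to them.

(3) Let $B$ and $C$ be as in Lemma \ref{badprimes}. For a prime $\pp$ of large norm, put
\[
d=\bigl\lfloor(\log q_\pp/2C)^{1/B}\bigr\rfloor .
\]
Then $\log q_\pp>Cd^B$, so $\pp$ is $d$-good. Since $\log\log d=\log\log\log q_\pp+O(1)$, Lemma \ref{compare} and Corollary \ref{count} give the first inequality.

For the second, put $d=\lfloor x^{\varepsilon/B}\rfloor$. By Lemma \ref{badprimes}, only $O(x^\varepsilon)$ primes fail to be $d$-good. The others satisfy $\nu(R_\pp)\ge\nu_d(R)$, and $\log\log d=\log\log x+O_\varepsilon(1)$.
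\end{proof}

\section{Characterization of varieties of Fano type}

In this section $A$ is finitely generated over $\ZZ$. We use the following published results.
\begin{itemize}
\item If $X_s$ is globally $F$-regular (resp.\ globally $F$-split) and $R_s$ is finitely generated, then $R_s$ is strongly $F$-regular (resp.\ $F$-pure) \cite[Lemma 4.5]{GOST}.
\item A $\QQ$-Gorenstein strongly $F$-regular (resp.\ $F$-pure) ring is log terminal (resp.\ log canonical) \cite[Theorem 3.3]{HW}. By spreading out a log resolution, the same conclusion holds in characteristic zero if a dense set of reductions has the property.
\item $X$ is of Fano type if and only if it is a Mori dream space and $R$ is log terminal \cite[Corollary 5.3]{GOST}.
\item A $\QQ$-factorial Mori dream space is of Calabi--Yau type if and only if its Cox ring is log canonical \cite{KO}.
\end{itemize}

\begin{defi}\label{slow}
A dense set $\Sigma$ of closed points of $\Spec A$ has \emph{few generators} if one of the following holds.
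\begin{enumerate}
\item[(a)] $\nu(R_s)$ is bounded on $\Sigma$.
\item[(b)] $k=\overline{\QQ}$, and $\nu(R_\pp)=o(\log\log\log q_\pp)$ along $\Sigma$.
\item[(c)] $k=\overline{\QQ}$, and $\nu(R_\pp)=o(\log\log q_\pp)$ along $\Sigma$. In addition, for some $\varepsilon>0$ and arbitrarily large $x$, the set $\Sigma$ contains at least $x^\varepsilon$ primes of norm at most $x$.
\end{enumerate}
\end{defi}

If such a set exists, then $X$ is a Mori dream space. This follows from Theorem \ref{mds}~(2) in case (a), and from Theorem \ref{mds}~(3) in cases (b) and (c). In case (c), apply it with $\varepsilon/2$.

\begin{thm}\label{fano}
The following are equivalent.
\begin{enumerate}
\item $X$ is of Fano type.
\item For a dense set of closed points $s$, the variety $X_s$ is globally $F$-regular, and $R_s$ is finitely generated with bounded multiplicity at the vertex.
\item $X_s$ is globally $F$-regular for all $s$ in a dense set with few generators.
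\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Then $X$ is a Mori dream space, and $X_s$ is globally $F$-regular for all closed points in a dense open subset \cite[Theorem 5.1]{SS}. By Theorem \ref{mds}~(1), $R_s$ is the reduction of $R$ after shrinking that subset. Its multiplicity is generically constant, by generic flatness of the graded ring associated with the vertex. This gives (2).

Assume (2). The rings $R_s$ are strongly $F$-regular, hence Cohen--Macaulay, of dimension $N$. Abhyankar's inequality gives
\[
\nu(R_s)\le e(R_s)+N-1,
\]
where $e(R_s)$ is the multiplicity at the vertex. So (3) holds.

Assume (3). Then $R$ is finitely generated. By Theorem \ref{mds}~(1), a dense set of its reductions is strongly $F$-regular. Since $U\subset\Spec R$ has complement of codimension at least two,
\[
\Cl(R)=\Cl(U)=\Cl(X)/\Gamma ,
\]
which is a finite group. Thus $R$ is $\QQ$-Gorenstein, and hence log terminal. Therefore $X$ is of Fano type.
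\end{proof}

\begin{thm}\label{cy}
If $X_s$ is globally $F$-split for all $s$ in a dense set with few generators, then $X$ is a Mori dream space of Calabi--Yau type.
\end{thm}

\begin{proof}
As in the preceding proof, $R$ is finitely generated and $\QQ$-Gorenstein. A dense set of its reductions is $F$-pure, so $R$ is log canonical. Take a small $\QQ$-factorialization $X'\to X$, which exists by \cite[Proposition 5.2]{GOST}. Its Cox ring is $R$, so $X'$ is of Calabi--Yau type. Pushing forward a log canonical Calabi--Yau boundary shows the same for $X$.
\end{proof}

The bound is automatic for complete intersections, whatever the degrees of their equations.

\begin{cor}
Suppose that, for a dense set of closed points $s$, the variety $X_s$ is globally $F$-regular (resp.\ globally $F$-split) and $R_s$ is a finitely generated complete intersection. Then $X$ is a Mori dream space of Fano type (resp.\ Calabi--Yau type).
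\end{cor}

\begin{proof}
Write $R_s$ minimally with $\nu$ generators and $\nu-N$ equations. Each equation has order at least two at the vertex. By Fedder's criterion \cite{Fe}, $F$-purity forces their product to have order at most $\nu$. Hence $2(\nu-N)\le\nu$, that is, $\nu\le2N$. Apply Theorems \ref{fano} and \ref{cy}.
\end{proof}

\section{Case of singularities}\label{local}

The local form of the Schwede--Smith question goes back to \cite[Problem 5.3.1]{HW}. It is known when the anticanonical algebra is finitely generated in characteristic zero; see \cite{CEMS}. This assumption can also be moved to the reductions.

\begin{thm}
Let $Y$ be a normal affine variety over $k$. Suppose there are an integer $b$ and a dense set of closed points $s$ in the base of a model such that:
\begin{itemize}
\item $Y_s$ is strongly $F$-regular;
\item the $\OO_{Y_s}$-algebra $\bigoplus_{m\ge0}\OO_{Y_s}(-mK_{Y_s})$ is generated by elements lying in at most $b$ distinct degrees.
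\end{itemize}
Then $(Y,\Delta)$ is klt for some effective $\QQ$-divisor $\Delta$.
\end{thm}

\begin{proof}
Put $\mathcal A_m=\OO_Y(-mK_Y)$ and
\[
\mathcal Q_m=\mathcal A_m\Big/\sum_{0<i<m}\mathcal A_i\mathcal A_{m-i}.
\]
Fix finitely many values of $m$. Over a dense open subset of the base, the formation of the corresponding $\mathcal A_m$ and $\mathcal Q_m$ commutes with reduction, and each nonzero $\mathcal Q_m$ has nonzero reductions. Hence at most $b$ of the $\mathcal Q_m$ with $m>0$ are nonzero. So $\mathcal A=\bigoplus\mathcal A_m$ is finitely generated.

By \cite[Lemma 6.2]{KM}, the morphism $Y'=\Proj_Y\mathcal A\to Y$ is small, and $-K_{Y'}$ is $\QQ$-Cartier and relatively ample. For $s$ in a dense open subset, $Y'_s\to Y_s$ is small as well. Frobenius splittings along divisors extend across subsets of codimension two, so a dense set of the $Y'_s$ is strongly $F$-regular. Therefore $Y'$ is log terminal.

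Since $Y$ is affine, $-K_{Y'}$ is semi-ample. A general $\Delta'\sim_\QQ-K_{Y'}$ makes $(Y',\Delta')$ klt. Its image $\Delta$ satisfies $K_Y+\Delta\sim_\QQ0$, and the pullback of $K_Y+\Delta$ is $K_{Y'}+\Delta'$. Thus $(Y,\Delta)$ is klt.
\end{proof}

\end{document}
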